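\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\rth}{{\rm th}}
\newcommand{\rfr}{{\rm fr}}

\begin{document}
\title{\bf Gaussian Finite Size Effects in Separable Neural Networks\\ at Extensive Load and Exponentially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the finite size effects of separable recurrent networks with sequential dynamics that store $p=\alpha N$ patterns, with $\alpha$ small but independent of $N$. Along any exponentially stable mean-field trajectory, the thermal and the frozen fluctuations of the overlaps are proved to be asymptotically Gaussian and independent. The error is $N^{-1/4+\varepsilon}$, uniformly up to times exponential in $N$. Detailed balance is not required, and the result extends to the stationary state of the attractor. The Ornstein-Uhlenbeck covariance known for finite $p$ remains correct up to $O(\sqrt\alpha)$.
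\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Hopfield \cite{hopfield} and of Amit, Gutfreund and Sompolinsky \cite{ags}, recurrent networks have mostly been solved in the limit of infinitely many neurons. Castellanos, Coolen and Viana \cite{ccv} calculated the leading corrections to this limit for networks of $N$ neurons with separable interactions, symmetric or not. They found thermal fluctuations and frozen, pattern-dependent shifts of order $N^{-1/2}$, described by an Ornstein-Uhlenbeck process. Their expansion, which belongs to the class made rigorous by Kurtz \cite{kurtz}, needs a fixed number $p$ of patterns and times that are short on the scale of $N$. A working memory, however, holds an extensive number of patterns and stays in an attractor for a very long time.

Related work has relaxed these restrictions separately. In equilibrium, the central limit theorem for the Hopfield model is known for all $p=o(N)$ \cite{gentz,bgclt}, with rates for slowly growing $p$ \cite{em}. Convexity and cavity methods reach positive load in that model, and also give information on its fluctuations \cite{bg,talagrand}. They start from the Gibbs measure. Limit theorems that are uniform in time \cite{bd,bs}, and estimates of metastable confinement \cite{cc}, have been obtained for mean-field diffusions without extensive disorder. With such disorder, the exact analysis of sequential spin dynamics in \cite{dandi} concerns the infinite system at bounded times, and the results of \cite{ps} on mixing within a phase concern reversible chains. We know of no fluctuation theorem that combines extensive load, long times and the absence of detailed balance.

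This paper gives such a theorem. For any exponentially stable mean-field trajectory there are $\alpha_0,\kappa>0$ such that, for all $p\le\alpha_0N$ and $t\le e^{\kappa N}$, the overlaps have Gaussian thermal and frozen fluctuations of order $N^{-1/2}$. The thermal covariance is self-averaging. For the condensed overlaps it differs from that of \cite{ccv} by $O(\sqrt{p/N})$. The same holds in the stationary state of the attractor, which is reached in time $O(\log N)$. Section \ref{sec:result} contains the precise statement.

At positive load the crosstalk in each local field is of order one, so the dynamics cannot simply be linearised. We study instead the first and second order responses of an overlap to flips of spins and of pattern bits. Differentiating the semigroup is the idea of Bakry and \'Emery \cite{be}; see \cite{wang} for a recent use with Glauber dynamics. Deducing normality from a small Hessian is the idea of second order Poincar\'e inequalities \cite{chatterjee,krt}. The step specific to this paper is a closed pair of inequalities, (\ref{loop1}) and (\ref{loop2}), which shows that no single spin or pattern bit has an appreciable influence at any time.

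\section{Macroscopic Laws}

\subsection{Model and Assumptions}

The patterns are the columns of an $N\times p$ matrix $\xi$ with entries $\pm1$ and rows $\xi_i$. Neuron $\sigma_i=\pm1$ changes sign at rate
\be
w_i=\tfrac12(1-\sigma_i\tau_i),\qquad \tau_i=\phi(h_i),\qquad \phi(h)=\tanh(\beta h),\qquad h=J\sigma+\theta ,
\ee
where $0<\beta<\infty$ and $J$ is the matrix $\hat J=N^{-1}\xi A\xi^\top$ with its diagonal removed. The overlaps are $m=N^{-1}\xi^\top\sigma$, and $\alpha=p/N$.

The first $k\ge1$ patterns are called condensed. They are given, as are the thresholds $\theta_i$ and the initial state. The remaining patterns form a matrix $\xi_u$ of independent unbiased signs. Subscripts $c$ and $u$ denote condensed and uncondensed components. We write $\bra\cdot\ket_t$ for the thermal average at time $t$, and $\E$ for the average over both the dynamics and $\xi_u$. We assume:
\begin{itemize}
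\item[(A1)] $A=A_c\oplus A_u$, where $A_c$ is $k\times k$, and $\|A\|\le A_0$. No symmetry is required.
\item[(A2)] Group the sites into sublattices $\Lambda$ according to the value of $(\xi_i^1,\dots,\xi_i^k,\theta_i,\sigma_i(0))$. Each sublattice that occurs has at least $N/n_0$ sites.
\end{itemize}
The mean-field trajectory has $m^*_u=0$, $m_c^*(0)=m_c(0)$ and
\be
\frac{d}{dt}m^*_c=-m^*_c+\frac1N\sum_i\xi_{i,c}\,\tau_i^*,\qquad \tau_i^*=\phi(h_i^*),\qquad h_i^*=\xi_i\cdot Am^*+\theta_i .
\label{mf}
\ee
The sum is over the actual sites, so $m^*$ already includes the frozen correction found in \cite{ccv}. Put
\[
\hat\Gamma=N^{-1}\xi^\top\diag(\phi'(h^*))\,\xi,\qquad \Gamma=\E\hat\Gamma,\qquad L=I-\Gamma A ,
\]
and let $G(t,s)$ solve $\partial_tG=-L(t)G$ with $G(s,s)=I$. The matrices $\Gamma$, $L$ and $G$ are block diagonal. Our last assumption is stability:
\begin{itemize}
\item[(A3)] $\|G(t,s)\|\le G_0e^{-\gamma(t-s)}$ for all $t\ge s\ge0$, with $0<\gamma\le1$.
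\end{itemize}
This holds when $m^*(t)$ converges to a linearly stable fixed point. Conversely, $\dot m^*(t)=G(t,0)\dot m^*(0)$, so (A3) forces exponential convergence to a fixed point $m^\infty$. The constant trajectory $m^\infty$ then also obeys (A3).

The covariance obtained in \cite{ccv} is the $k\times k$ matrix
\be
\Xi(t)=2\int_0^t\!ds\;G_c(t,s)D(s)G_c(t,s)^\top,\qquad D=\frac1N\sum_i\xi_{i,c}\xi_{i,c}^\top(1-\sigma_i^*\tau_i^*),
\label{ou}
\ee
where $\dot\sigma_i^*=\tau_i^*-\sigma_i^*$ and $\sigma_i^*(0)=\sigma_i(0)$.

Constants $C,c>0$ may change between lines, and depend only on $\beta,k,A_0,n_0,G_0,\gamma$. We choose, in this order, a large $K$, a small $\delta$, and much smaller $\alpha_0$ and $\kappa$. We then take $\alpha\le\alpha_0$, $0<\varepsilon<1/6$ and $N$ large, and put
\[
t_N=K\log N,\qquad \rho=N^{-1/2+\varepsilon}.
\]
For vectors, $|\cdot|$ and $|\cdot|_4$ are the $\ell^2$ and $\ell^4$ norms. For matrices, $\|\cdot\|$ is the operator norm and $\|Y\|_q^q={\rm Tr}(Y^\top Y)^{q/2}$, with $q=2,4$. The rows of a matrix obey $\sum_a|Y_{a\cdot}|^q\le\|Y\|_q^q$, and removing the diagonal at most doubles $\|Y\|_q$.

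\subsection{Confinement to the Mean-Field Trajectory}
\label{sec:conf}

Define $\omega=N^{-1}\sum_\Lambda|\sum_{i\in\Lambda}\xi_{i,u}|$, so that $\E\omega^2\le C\alpha$. Let $\Omega$ be the set of patterns for which $\|\xi\|^2\le CN$, $\omega\le\delta^3$, and
\[
\Big\|\sum_{i\in\Lambda}(\xi_i\xi_i^\top-\E\xi_i\xi_i^\top)\Big\|\le\delta^3N,\qquad
\Big\|\sum_{i\in I}\xi_i\xi_i^\top\Big\|\le\sqrt\delta\,N
\]
for all sublattices $\Lambda$ and all sets $I$ of at most $\delta N$ sites. The complement of $\Omega$ has exponentially small probability. Indeed, for a unit vector $e$ the variables $\xi_i\cdot e$ are independent and uniformly sub-Gaussian. One applies the Hoeffding and Bernstein inequalities \cite{vershynin}, and sums over a net of $9^p$ unit vectors and over the $e^{C\delta\log(1/\delta)N}$ sets $I$. Similar estimates underlie the equilibrium analysis of \cite{bg}.

Let $\xi\in\Omega$. Then $\|\hat\Gamma-\Gamma\|\le C\delta^3$, and $|\hat J_{ii}|\le A_0\alpha$ gives
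\be
|h-h^*|\le C\sqrt N\,(|m-m^*|+\alpha).
\label{fields}
\ee
In the tube $|m-m^*|\le\delta$, at most $\delta N$ sites can have $|h_i-h_i^*|>C\sqrt\delta$. Treating these sites separately, we get
\be
\|\diag(\phi'(\tilde h)-\phi'(h^*))\,\xi\|\le C\delta^{1/4}\sqrt N
\label{tube}
\ee
whenever each $\tilde h_i$ lies between $h_i$ and $h_i^*$.

The thermal noise enters through
\[
Z(t)=\sigma(t)-e^{-t}\sigma(0)-\int_0^t\!ds\,e^{s-t}\tau(s),\qquad \zeta=N^{-1}\xi^\top Z .
\]
For every vector $\psi$ we have $\bra e^{\psi\cdot Z}\ket_t\le e^{C|\psi|^2}$. To see this, use $|\psi_iZ_i|\le2\psi_i^2$ for components with $|\psi_i|>1$. The other components give a stochastic integral with integrands $\psi_ie^{s-t}$. The compensator of its exponential martingale is at most $C|\psi|^2$, since $w_i\le1$. A net of $5^p$ vectors now gives
\be
{\rm Prob}(|\zeta(t)|>\nu)\le5^pe^{-c\nu^2N},\qquad \bra|\zeta|^2\ket_t\le C\alpha .
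\label{noise}
\ee
More than $\delta^7N$ flips in a time $1/N$ are exponentially unlikely. A union bound over a time grid therefore shows that $|\zeta(t)|\le\delta^3$ for all $t\le e^{\kappa N}$, except with exponentially small probability.

The vector $\hat m=m-\zeta-m^*$ is continuous in time. Inside the tube, (\ref{fields}) and (\ref{tube}) give
\[
\frac{d}{dt}\hat m=-L\hat m+O\big(\delta^{1/4}|\hat m|+|\zeta|+\omega+\alpha\big).
\]
By (A3) and Gronwall's inequality, up to and including the exit time from the tube,
\be
|m-m^*|(t)\le|\zeta(t)|+Ce^{-\gamma t/2}|m-m^*|(0)+C\!\int_0^t\!ds\,e^{-\gamma(t-s)/2}(|\zeta(s)|+\omega+\alpha).
\label{conf}
\ee
Suppose that the process starts within $2\delta^2$ of $m^*(0)$. Except with exponentially small probability, it then stays in the tube until time $e^{\kappa N}$, and it is within $\delta^2/2$ of $m^*$ after a time that depends only on $\delta$. The same is true with $m^\infty$ in place of $m^*$. Our initial state has $|m-m^*|(0)\le\omega$, so (\ref{noise}) and (\ref{conf}) also give
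\be
\E|m(t)-m^*(t)|^2\le C\alpha\qquad(t\le e^{\kappa N}).
\label{lln}
\ee

\section{Description via Response Functions}

\subsection{Backward Equations}

We regard $x=(\sigma,\xi_u)$ as one binary vector. Its coordinates $x_a$ are spins ($a\in S$) or pattern bits ($a=(j\mu)\in P$). Let $F^a$ be the function $F$ with $x_a$ reversed, and let $\partial_aF=x_a(F-F^a)/2$. Then
\[
F^a=F-2x_a\partial_aF,\qquad \partial_a(FF')=F^a\partial_aF'+F'\partial_aF,\qquad\partial_a\partial_a=0 .
\]
The generator of the process is $\cL=\sum_i(\tau_i-\sigma_i)\partial_i$.

Fix $t\le t_N$ and a function $F$ bounded by a power of $N$. For $0\le s\le t$ define
\[
u(s,x)=e^{(t-s)\cL}F(x),\qquad v_a=\partial_au,\qquad H_{ab}=\partial_a\partial_bu .
\]
Superscripts $S$ and $P$ denote blocks. Put $B_{ia}=\partial_a\tau_i$ and $T^i_{ab}=\partial_a\partial_b\tau_i$. Differentiating $(\partial_s+\cL)u=0$ once gives
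\be
(\partial_s+\cL)v_a+\sum_i(B_{ia}-\delta_{ia})v_i-2x_a\sum_iB_{ia}\partial_iv_a=0 .
\label{veq}
\ee
A second differentiation gives, for $a\ne b$,
\begin{align}
(\partial_s+\cL)H_{ab}&+\sum_i\big[(B_{ia}-\delta_{ia})H_{ib}+(B_{ib}-\delta_{ib})H_{ia}\big]-2\sum_i(x_aB_{ia}+x_bB_{ib})\partial_iH_{ab}\nonumber\\
&+\sum_iT^i_{ab}\big[v_i-2x_aH_{ia}-2x_bH_{ib}+4x_ax_b\partial_iH_{ab}\big]=0 .
\label{Heq}
\end{align}

We need bounds on the coefficients for $\xi\in\Omega$. The fields are multilinear in $x$. For $j\ne i$, their derivatives $z_{ia}=\partial_ah_i$ are
\be
z_{ij}=J_{ij},\qquad z_{i,(j\mu)}=\frac{\sigma_j(A^\top\xi_i)_\mu}{N},\qquad z_{i,(i\mu)}=(Am)_\mu-\frac{\sigma_i(A\xi_i)_\mu}{N},
\label{z}
\ee
and $z_{ii}=0$. Up to symmetry, the non-zero entries of $r^i_{ab}=\partial_a\partial_bh_i$ are
\[
r^i_{(i\mu),(j\nu)}=\frac{A_{\mu\nu}\sigma_j}{N},\qquad r^i_{(i\mu),j}=\frac{(A\xi_j)_\mu}{N},\qquad r^i_{(j\nu),j}=\frac{(A^\top\xi_i)_\nu}{N}.
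\]
A perturbation $\xi'$ of the patterns changes $J$, in the norm $\|\cdot\|_2$, by at most $CN^{-1/2}\|\xi'\|_2$ in first order and $CN^{-1}\|\xi'\|_2^2$ in second order. Since $|\sigma|=\sqrt N$, this gives the first two of the bounds
\be
\|z\|\le C,\qquad \Big\|\sum_i\psi_ir^i\Big\|\le\frac{C|\psi|}{\sqrt N},\qquad \Big\|\sum_i\psi_ir^i\Big\|_2\le C|\psi| .
\label{zr}
\ee
The third follows by summing the squares of the entries. Every row and column of $J$ and $\hat J$ has squared length at most $C\alpha$. Every column of $z^P$ has squared length at most $C(\eta^2+N^{-1})$, where
\[
\eta=\max_{\mu>k}|(Am)_\mu|\le A_0|m-m^*| .
\]

Within a bounded distance of $h_i$, each derivative of $\phi$ is $O(1-\tau_i^2)=O(w_i)$. Hence $|B_{ia}|\le Cw_i|z_{ia}|$ and $B_{ia}=\phi'(h_i)z_{ia}+O(z_{ia}^2)$. The norm of a matrix is at most the geometric mean of its largest absolute row and column sums, so
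\be
\|B^S-\diag(\phi'(h))\hat J\|\le C\alpha,\qquad \|B^P-\diag(\phi'(h))z^P\|\le C(\eta+N^{-1/2}).
\label{B}
\ee
By (\ref{tube}), inside the tube,
\be
\|B^S-I-M\|\le C\delta^{1/4},\qquad M(s)=\diag(\phi'(h^*(s)))\hat J-I .
\label{M}
\ee
The propagator $\Phi(s',s)$ of $\dot\psi=M\psi$ obeys $\|\Phi(s',s)\|\le Ce^{-\gamma(s'-s)/2}$. Indeed, $n=N^{-1/2}\xi^\top\psi$ solves $\dot n=(\hat\Gamma A-I)n$, which is a perturbation of size $C\delta^3$ of the equation in (A3). Then $\psi$ is recovered from $\dot\psi=-\psi+O(|n|)$.

\subsection{An Energy Inequality}

Functions at time $s$ are now evaluated at the random state $x(s)$. Call a random variable negligible if it is bounded by a power of $N$ and its absolute mean is $O(N^{-n})$ for every $n$, uniformly in times and indices. We write $X\lesssim X'$ if $X\le CX'$ up to a negligible term. All our functions are bounded by powers of $N$. Events of negligible probability, such as leaving $\Omega$ or the tube, therefore contribute negligible terms. We put $[Y]_q=(\E\|Y\|_q^q)^{1/q}$, with $\|Y\|_2=|Y|$ for vectors.

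Each block $Y$ of $v$ or $H$ obeys an equation of the form
\be
(\partial_s+\cL)Y+M^\top Y+YM+\sum_i(U_i\,\partial_iY+\partial_iY\,U_i)+R=0,\qquad U_i=\diag_a(-2x_aB_{ia}).
\label{gen}
\ee
Here $M$ acts only on spin indices and is absent on pattern indices. For a vector there is no multiplication from the right. We call $Y$ damped if it has a spin index, and static otherwise. Let $\cD^2=\sum_iw_i\|\partial_iY\|_2^2$, and suppose that
\be
\|R\|_q\lesssim g_q+\rho\cD+\delta^{1/4}\|Y\|_q ,
\label{R}
\ee
where the last term is allowed only in the damped case. Suppose also that $\eta\le\bar\eta$, a constant, except on events of negligible probability. We claim that for $q=2$
\begin{align}
\mbox{damped:}\quad&[Y(s)]_q\lesssim e^{-c(t-s)}[Y(t)]_q+\int_s^t\!ds'\,e^{-c(s'-s)}[g_q(s')]_q ,\label{damped}\\
\mbox{static:}\quad&[Y(s)]_q\lesssim \Pi\Big([Y(t)]_q+\int_s^t\!ds'\,[g_q(s')]_q\Big),\qquad\Pi=e^{C(\bar\eta^2+\rho^2)t_N}.\label{static}
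\end{align}
These bounds also hold with all averages conditioned on $x(s)$. If in addition $\bar\eta\le\rho$ and $\|Y\|_2+g_2\lesssim Y_0$ at all times, for a constant $Y_0$, then they hold for $q=4$ with an extra term $\rho^{1/2}t_N^2Y_0$.

To prove this, choose a constant $t_1$ with $\|\Phi(s+t_1,s)\|\le\frac14$ for all $s$. Cut $[s,t]$ into intervals of length $t_1$, the last possibly shorter. On an interval starting at $s_0$, multiply each spin index of $Y(s')$ by $\Phi(s',s_0)^\top$. This removes $M$ from (\ref{gen}) and conjugates the $U_i$. It changes norms by bounded factors only, and we keep the same symbols. The bound on $B_{ia}$ gives
\be
\Big\|\sum_iU_iU_i^\top/w_i\Big\|\le C\max_a\sum_iz_{ia}^2\le C\vartheta ,
\label{U}
\ee
where $\vartheta=\delta^{1/4}$ in the damped case and $\vartheta=\bar\eta^2+\rho^2$ in the static case.

A flip of spin $i$ adds $Y_i'=-2\sigma_i\partial_iY$ to $Y$. Thus $(\partial_s+\cL)\|Y\|_q^q$ equals the chain rule term plus $\sum_iw_i\Delta_i$, where $\Delta_i$ is the remainder of $\|Y+Y_i'\|_q^q$ after its linear approximation. For $q=2$ we have $\Delta_i=\|Y_i'\|_2^2$. For $q=4$,
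\be
\Delta_i\ge\tfrac13\big(\|Y_i'Y^\top\|_2^2+\|Y^\top Y_i'\|_2^2\big).
\label{convex}
\ee
To check (\ref{convex}), replace each matrix $Y$ by the symmetric matrix with off-diagonal blocks $Y$ and $Y^\top$. For symmetric matrices, the second derivative of ${\rm Tr}(Y+\lambda Y')^4$ is at least $4\|(Y+\lambda Y')Y'\|_2^2$. Moreover, $\int_0^1d\lambda\,(1-\lambda)\|YY'+\lambda Y'^2\|_2^2\ge\frac16\|YY'\|_2^2$.

These positive terms absorb the $U_i$ terms. For $q=4$, the left multiplication contributes a multiple of
\[
\sum_i\big|{\rm Tr}(Y^\top YY^\top U_iY_i')\big|\le\sum_i\|YY^\top U_i\|_2\,\|Y_i'Y^\top\|_2
\le C\sqrt\vartheta\,\|Y\|_4^2\Big(\sum_iw_i\Delta_i\Big)^{1/2},
\]
by (\ref{U}) and the Cauchy-Schwarz inequality. The right multiplication and the case $q=2$ are treated in the same way. Therefore
\be
(\partial_s+\cL)\|Y\|_q^q\ge\tfrac12\sum_iw_i\Delta_i-C\vartheta\|Y\|_q^q-C\|Y\|_q^{q-1}\|R\|_q ,
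\label{energy}
\ee
up to negligible terms.

For $q=2$, the term $\rho\cD$ in (\ref{R}) is absorbed by half of the first term, at a cost $C\rho^2\|Y\|_2^2$. Now average (\ref{energy}), conditionally or not, and apply Gronwall's inequality to $[Y]_2$. In the static case this gives (\ref{static}). In the damped case we return to the original variables and find
\[
[Y(s_0)]_2\le e^{C\vartheta t_1}\Big(\tfrac14[Y(s_0+t_1)]_2+C\int_{s_0}^{s_0+t_1}\!ds'\,[g_2]_2\Big),
\]
again up to a negligible term. For small $\delta$ the prefactor is at most 2, and iteration gives (\ref{damped}) with $c$ independent of $\delta$.

If $\|Y\|_2+g_2\lesssim Y_0$, the unused half of the first term gives $\E\int_0^tds\,\cD^2\lesssim t_NY_0^2$. For $q=4$ we then use
\[
\rho\|Y\|_4^3\cD\lesssim t_N^{-1}\|Y\|_4^4+t_N\rho^2Y_0^2\cD^2 .
\]
The first term adds $C/t_N$ to the growth rate, which is harmless. The second adds at most $C(\rho^2t_N^2Y_0^4)^{1/4}$ to $[Y]_4$ on each of the $O(t_N)$ intervals. This proves the claim.

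\subsection{Variances and Uncondensed Overlaps}

By (\ref{veq}) and (\ref{M}), $v^S$ is damped with $g_2=0$, and $v^P$ is static with $R=(B^P)^\top v^S$. Hence
\be
[v^S(s)]_2\lesssim e^{-c(t-s)}[v^S(t)]_2,\qquad [v^P(s)]_2\lesssim\Pi\,[v(t)]_2 .
\label{grad}
\ee
We fix $K\ge\max(12/c,2/\gamma)$, with this value of $c$.

The process $u(s,x(s))$ is a martingale that jumps by $-2\sigma_iv_i$ at rate $w_i$. Its initial value depends only on $\xi_u$, and its variance is at most $\E|v^P(0)|^2$ by the Poincar\'e inequality for independent signs. Thus
\be
\Var F(x(t))=\int_0^t\!ds\,\E Q(s)+\Var u(0)\lesssim\Pi^2\,\E|\nabla F(x(t))|^2,\qquad Q=4\sum_iw_iv_i^2 .
\label{poincare}
\ee

In the tube we may take $\bar\eta=A_0\delta$, and then $\Pi^2\le N^{1/4}$ for small $\delta$. This can be improved. Let $F=\sqrt N(Am)_\mu$ with $\mu>k$. On $\Omega$ we have $|\nabla F|\le C$. Also $\E F=0$, because $\xi_u\to-\xi_u$ preserves $J$ and reverses $F$. Applying (\ref{poincare}) to $F^n$ gives
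\[
\E F^{2n}\le(\E F^n)^2+C_n\Pi^2\,\E(|F|+1)^{2n-2}.
\]
Induction over powers of two yields $(\E F^{2n})^{1/2n}\le C_n\Pi$. So $\bar\eta=N^{-1/4}$ is admissible, and with this choice $\Pi\le C$. Repeating the argument shows that $\bar\eta=\rho$ is admissible. From now on we use $\bar\eta=\rho$ and $\Pi\le C$. In particular, (\ref{poincare}) holds with a constant that depends neither on $N$ nor on $t\le t_N$.

\subsection{Second Order Responses}

Now take $F=f=\sqrt N\,y\cdot m$, where $y$ is a unit vector. At time $t$ we have $|v|\le C$ on $\Omega$. The blocks $H^{SS}$ and $H^{PP}$ vanish, and $H_{i,(j\mu)}=\delta_{ij}y_\mu/\sqrt N$, so that $\|H^{SP}(t)\|_q\le N^{1/q-1/2}$. The conditional form of (\ref{grad}) gives
\be
|v^S(s)|\lesssim e^{-c(t-s)},\qquad|v^P(s)|\lesssim1 .
\label{vbound}
\ee

By Hoeffding's inequality and $\eta\le\rho$, we have $|z_{ia}|\le2\rho$ and $|r^i_{ab}|\le\rho^2$ for all indices, except with negligible probability. Put $d_{ia}=-2x_az_{ia}$. For $a\neq b$, Taylor's formula gives
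\be
T^i_{ab}=\phi'r^i_{ab}+\phi''z_{ia}z_{ib}+(d_{ia}+d_{ib})\Theta^i_{ab}+O\big(w_i\rho^2(|r^i_{ab}|+|z_{ia}z_{ib}|)\big),
\label{taylor}
\ee
where $\Theta^i_{ab}=\phi''r^i_{ab}+\frac12\phi'''z_{ia}z_{ib}$ and the derivatives are taken at $h_i$. We draw two consequences.

First, fix $b$ and regard the terms as matrices in $(i,a)$. By (\ref{zr}), the matrices $r^i_{ab}$ and $z_{ia}z_{ib}$ have operator norms at most $C\rho$, and hence Hilbert-Schmidt norms at most $C\rho\sqrt N$. The operator norm is submultiplicative for entrywise products, and $\rho^2\sqrt N\le1$. Consequently
\be
\big\|(T^i_{ab}/w_i)_{ia}\big\|\le C\rho\qquad\mbox{for every }b.
\label{T1}
\ee
In the second line of (\ref{Heq}), the term $\sum_iT^i_{ab}x_bH_{ib}$ therefore has, in each block, a norm $\|\cdot\|_2$ at most $C\rho$ times that of $H^{SS}$ or $H^{SP}$. The same holds for its transpose. By the Cauchy-Schwarz inequality, the term with $\partial_iH_{ab}$ has norm at most $C\rho\cD$.

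Second, consider $\sum_iv_iT^i$. The term $\sum_iv_id_{ib}\Theta^i_{ab}$ has squared Hilbert-Schmidt norm at most $C\rho^2\sum_{ib}v_i^2d_{ib}^2\le C\rho^2|v^S|^2$, and so has its transpose. The remainder in (\ref{taylor}) contributes at most $C\rho^2\sum_i|v_i|\le C\rho^2\sqrt N|v^S|$. By (\ref{zr}), the term with $\phi'r^i$ has norm $\|\cdot\|_q$ at most $CN^{1/q-1/2}|v^S|$.

This leaves $z^\top\diag(\phi''v^S)z$, whose norms for $q=2$ and $q=4$ are at most $C|v^S|$ and $C|v^S|_4$. Its blocks with a spin index are smaller, because
\[
\|\diag(v^S)J\|_4^4=\sum_{ij}v_i^2v_j^2(JJ^\top)_{ij}^2\le\sum_iv_i^4\,\big((JJ^\top)^2\big)_{ii}\le C\alpha|v^S|_4^4 .
\]

Equation (\ref{Heq}) does not cover the diagonal, where $H_{aa}=0$. To obtain (\ref{gen}) for $H^{SS}$ we put $R_{aa}=-2\sum_iM_{ia}H_{ia}$. This is at most $C\sqrt\alpha\,|H^{SS}_{a\cdot}|$, so it is covered by the last term of (\ref{R}). The terms of (\ref{Heq}) containing $B^P$ act as sources: $H^{SS}$ drives $H^{SP}$, which drives $H^{PP}$.

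For $q=2$, condition (\ref{R}) thus holds with the second column of the following table. Applying (\ref{damped}) and (\ref{static}) conditionally, row by row, gives the third column. Together with (\ref{vbound}), this justifies the fourth.
\[
\begin{array}{c|c|c|c}
Y&g_2&\|Y\|_2\lesssim&g_4\\ \hline
H^{SS}&|v^S|&1&\alpha^{1/4}|v^S|_4+\rho^{1/2}\\
H^{SP}&|v^S|+\|H^{SS}\|_2&1&\alpha^{1/4}|v^S|_4+\|H^{SS}\|_4+\rho^{1/2}\\
H^{PP}&|v^S|+\|H^{SP}\|_2&t_N&|v^S|_4+\|H^{SP}\|_4+\rho^{1/2}
\end{array}
\]
Define
\[
X=\sup_{s\le t}\big([H^{SS}]_4+[H^{SP}]_4\big),\qquad W=\sup_{s\le t}\big(\E|v^S|_4^4\big)^{1/4}.
\]
The case $q=4$ of (\ref{damped}) gives
\be
X\lesssim\alpha^{1/4}W+\rho^{1/2}t_N^2 .
\label{loop1}
\ee

The reverse inequality comes from symmetry. Apply (\ref{poincare}) at time $s$ to the function $v_a^2$. Since $\partial_b(v_a^2)=2v_aH_{ab}-2x_bH_{ab}^2$, we obtain
\[
\E v_a^4\lesssim(\E v_a^2)^2+\E\big(v_a^2|H_{a\cdot}|^2+|H_{a\cdot}|^4\big),
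\]
and hence
\be
\E v_a^4\lesssim(\E v_a^2)^2+\E|H_{a\cdot}|^4 .
\label{fourth}
\ee
The law of the process and the function $f$ are invariant under permutations of the sites of a sublattice. Thus $\E v_i^2$ and $\sum_\mu\E v_{(i\mu)}^2$ are constant on sublattices. By (A2) and (\ref{vbound}) both are $O(1/N)$, so $\sum_a(\E v_a^2)^2\le C/N$. Summing (\ref{fourth}) over the spins gives
\be
W\lesssim N^{-1/4}+X .
\label{loop2}
\ee

For small $\alpha_0$, the inequalities (\ref{loop1}) and (\ref{loop2}) imply $X+W\lesssim\rho^{1/2}t_N^2$. We insert this in (\ref{static}) for $H^{PP}$, and then sum (\ref{fourth}) over all $a$. The outcome, for $s\le t\le t_N$, is
\be
[H(s)]_4+\big(\E|v(s)|_4^4\big)^{1/4}\lesssim\rho^{1/2}t_N^3 .
\label{key}
\ee

\section{Statistics of the Rescaled Overlaps}

\subsection{Thermal and Frozen Fluctuations}

We separate the two kinds of fluctuation and define their covariances:
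\begin{align*}
q^\rth&=\sqrt N\,(m-\bra m\ket_t),&\Xi^\rth(t)&=\E\,q^\rth(q^\rth)^\top,\\
q^\rfr&=\sqrt N\,(\bra m\ket_t-\E m(t)),&\Xi^\rfr(t)&=\E\,q^\rfr(q^\rfr)^\top .
\end{align*}
For $t\le t_N$, the two terms of (\ref{poincare}) with $F=f$ are $y\cdot\Xi^\rth y$ and $y\cdot\Xi^\rfr y$. Both matrices therefore have norm at most $C$.

The thermal fluctuation $y\cdot q^\rth$ is the increment of the martingale $u(s,x(s))$, whose variance accumulates at rate $Q$. This rate is self-averaging. Indeed,
\[
\tfrac14\partial_aQ=\sum_i\big[2w_iv_iH_{ia}-4x_a(\partial_aw_i)v_iH_{ia}-2x_aw_i^aH_{ia}^2+v_i^2\partial_aw_i\big],
\]
and the matrix $(\partial_aw_i)$ has bounded norm by (\ref{B}). Hence
\[
|\nabla Q|\le C\big(\|H\|\,|v|+\|H\|_4^2+|v|_4^2\big),
\]
and (\ref{poincare}), (\ref{vbound}) and (\ref{key}) give $(\Var Q)^{1/2}\lesssim\rho^{1/2}t_N^3$.

Now differentiate, with respect to $s$, the thermal average of
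\[
\exp\Big(i\lambda[u(s)-u(0)]+\tfrac12\lambda^2\int_0^s\!ds'\,\E Q(s')\Big),
\]
and expand the jumps to second order. Using $\sum_a|v_a|^3\le|v|\,|v|_4^2$, we find
\begin{align}
\E\Big|\bra e^{i\lambda y\cdot q^\rth}\ket_t-e^{-\frac12\lambda^2y\cdot\Xi^\rth y}\Big|
&\le C\int_0^t\!ds\,\E\Big(\lambda^2|Q-\E Q|+|\lambda|^3\sum_i|v_i|^3\Big)\nonumber\\
&\le C(1+|\lambda|)^3\rho^{1/2}t_N^4 .
\label{cltth}
\end{align}

The frozen fluctuation is $y\cdot q^\rfr=u(0)-\E u(0)$. We treat it by the argument of \cite{chatterjee,krt}. In this paragraph $v=v^P(0)$ and $H=H^{PP}(0)$. Let ${\cal P}_s$ be the semigroup that resamples each pattern bit at unit rate. It satisfies $\partial_a{\cal P}_s=e^{-s}{\cal P}_s\partial_a$, so for any function $F'$ of the patterns
\[
{\rm Cov}(u(0),F')=\E(\nabla F'\cdot\bar v),\qquad\bar v=\int_0^\infty\!ds\,e^{-s}{\cal P}_sv .
\]
In particular $V=y\cdot\Xi^\rfr y=\E(v\cdot\bar v)$. Take $F'=e^{i\lambda y\cdot q^\rfr}$, for which $|\partial_aF'-i\lambda v_aF'|\le\lambda^2v_a^2$. Then $\chi(\lambda)=\E F'$ obeys
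\[
|\chi'+\lambda V\chi|\le|\lambda|\,\big(\Var(v\cdot\bar v)\big)^{1/2}+\lambda^2\,\E\sum_av_a^2|\bar v_a| .
\]
By Jensen's inequality, $\bar v$ and $\bar H=\nabla\bar v$ obey the same moment bounds as $v$ and $H$. Also
\[
|\nabla(v\cdot\bar v)|\le\|H\|\,|\bar v|+\|\bar H\|\,|v|+2\|H\|_4\|\bar H\|_4 .
\]
The Poincar\'e inequality for independent signs and (\ref{key}) now give, after integration over $\lambda$,
\be
\big|\chi(\lambda)-e^{-\frac12\lambda^2V}\big|\le C(1+|\lambda|)^3\rho^{1/2}t_N^3 .
\label{cltfr}
\ee

\subsection{Long Times and Stationary States}

Fix $\xi\in\Omega$ and let $\cB=\{\sigma:|m-m^\infty|\le\delta^2\}$. The first bound in (\ref{grad}) used only the confinement of Section \ref{sec:conf}. It therefore holds at fixed $\xi$, with reference trajectory $m^\infty$ and an exponentially small error, for every starting state within $2\delta^2$ of $m^\infty$. At such states, $u=e^{t_N\cL/2}F$ with $|F|\le1$ satisfies
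\[
|\nabla^Su|\le C\sqrt N\,e^{-ct_N/2}\le CN^{-11/2}.
\]

Given $\sigma,\sigma'\in\cB$, form $\sigma^\lambda$ by choosing independently at each site $\sigma_i'$ with probability $\lambda$, and $\sigma_i$ otherwise. As in (\ref{noise}), its overlap is within $2\delta^2$ of $m^\infty$ except with exponentially small probability. The derivative of the mean of $u(\sigma^\lambda)$ with respect to $\lambda$ is the mean of $(\sigma'-\sigma)\cdot\nabla^Su(\sigma^\lambda)$. Hence $|u(\sigma)-u(\sigma')|\le CN^{-5}$. So any two distributions on $\cB$ are within $CN^{-5}$ in total variation after a time $t_N/2$.

Let $\pi$ be the stationary distribution, which is unique and positive because all rates are positive. Let $\pi_\cB$ be $\pi$ conditioned on $\cB$. Since $\pi_\cB\le\pi/\pi(\cB)$ and $\pi$ is invariant, the distribution evolved from $\pi_\cB$ is at most $\pi_\cB$ on $\cB$. After a time $t_N/2$ it gives exponentially small weight to the complement of $\cB$, by Section \ref{sec:conf}. It is therefore exponentially close to $\pi_\cB$.

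For $t_N\le t\le e^{\kappa N}$, our process lies in $\cB$ at time $t-t_N/2$, except with exponentially small probability. Its distribution $p_t$ thus obeys
\be
\|p_t-\pi_\cB\|_{\rm TV}\le N^{-3}.
\label{tv}
\ee
Detailed balance has not been used. On $\Omega$ we have $|f|\le C\sqrt N$. So the thermal means and variances of $f$ at all these times, and under $\pi_\cB$, agree with their values at $t_N$ up to $O(N^{-2})$. The bounds (\ref{cltth}) and (\ref{cltfr}) carry over.

\subsection{Comparison with the Ornstein-Uhlenbeck Process}

Let $y$ be a condensed unit vector, and let $t\le t_N$. Linear response predicts that $v^S$ is close to
\[
\hat v(s)=N^{-1/2}\xi\,G(t,s)^\top y,\qquad|\hat v_i|\le CN^{-1/2}e^{-\gamma(t-s)},
\]
which does not depend on $x$. The difference $Y=v^S-\hat v$ vanishes at time $t$. It obeys the damped equation (\ref{gen}), with the additional source $\partial_s\hat v+(B^S-I)^\top\hat v$. By (\ref{B}) this source equals $N^{-1/2}\xi A^\top n+O(\alpha|\hat v|)$, where
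\begin{align*}
n&=N^{-1/2}\xi^\top\diag(\phi'(h))\hat v-\Gamma G^\top y\\
&=N^{-1/2}\xi^\top\diag(\phi'(h)-\phi'(h^*))\hat v+(\hat\Gamma-\Gamma)G^\top y .
\end{align*}
The last term has no condensed part, and its uncondensed part is at most $C\omega e^{-\gamma(t-s)}$. From (\ref{fields}), (\ref{lln}) and (\ref{damped}) we obtain
\be
[n(s)]_2+[v^S(s)-\hat v(s)]_2\lesssim\sqrt\alpha\,e^{-c(t-s)} .
\label{linear}
\ee

We may therefore replace $v_i$ by $\hat v_i$ in $y\cdot\Xi^\rth y=\int_0^tds\,\E Q$, at a cost $O(\sqrt\alpha)$. By (\ref{fields}) and (\ref{lln}), the site average of $\E|\tau_i-\tau_i^*|$ is $O(\sqrt\alpha)$. Since $\frac{d}{ds}\E\sigma_i=\E\tau_i-\E\sigma_i$, the same holds for $|\E\sigma_i-\sigma_i^*|$, and hence for $|2\E w_i-(1-\sigma_i^*\tau_i^*)|$. Comparison with (\ref{ou}) gives $y\cdot\Xi^\rth y=y\cdot\Xi y+O(\sqrt\alpha)$.

For the frozen part, $v^P(t)=0$. Put $\psi=\diag(\phi'(h))v^S$. Equations (\ref{z}) and (\ref{B}) bound the source of $v^P$ by
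\[
|(B^P)^\top v^S|\le C\big(|m-m^*|+N^{-1/2}\big)|v^S|+CN^{-1/2}|\xi_u^\top\psi| .
\]
Here $N^{-1/2}|\xi_u^\top\psi|\le|n|+C|v^S-\hat v|$, because $\Gamma G^\top y$ is condensed. Then (\ref{lln}), (\ref{static}), (\ref{vbound}) and (\ref{linear}) give $y\cdot\Xi^\rfr y\le\E|v^P(0)|^2\le C\alpha$.

Both estimates extend to $t\le e^{\kappa N}$ by (\ref{tv}). Indeed, $L$ and $D$ converge exponentially, so $\Xi(t)-\Xi(\infty)=O(e^{-\gamma t/2})$, which is $O(1/N)$ beyond $t_N$.

Finally we expand $\phi(h_i)$ to second order around $h_i^*$ in the exact equation for $\E m_c$. This gives
\[
\frac{d}{dt}(\E m_c-m_c^*)=-L_c(\E m_c-m_c^*)+O\big(\E|m-m^*|^2+\E(\omega|m-m^*|)+\alpha\big).
\]
The last term is $O(\alpha)$ by (\ref{lln}), so (A3) yields $|\E m_c-m_c^*|\le C\alpha$.

\subsection{The General Result}
\label{sec:result}

Since $\rho^{1/2}t_N^4=o(N^{-1/4+\varepsilon})$, we have proved the following.

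\medskip\noindent{\bf Theorem.} {\it Assume (A1)--(A3). There are positive constants $\alpha_0,\kappa,\delta,K,C$, depending only on $\beta,k,A_0,n_0,G_0,\gamma$, with the following property. Let $\varepsilon>0$, let $N$ be sufficiently large, and let $k\le p\le\alpha_0N$ and $0\le t\le e^{\kappa N}$.

(i) The matrices $\Xi^\rth(t)$ and $\Xi^\rfr(t)$ have norm at most $C$, and for all $y\in{\mathbb R}^p$
\[
\E\Big|\bra e^{iy\cdot q^\rth}\ket_t-e^{-\frac12y\cdot\Xi^\rth y}\Big|+\Big|\E e^{iy\cdot q^\rfr}-e^{-\frac12y\cdot\Xi^\rfr y}\Big|\le(1+|y|)^3N^{-1/4+\varepsilon}.
\]

(ii) The condensed blocks obey
\[
\|\Xi^\rth_c(t)-\Xi(t)\|\le C\sqrt\alpha,\qquad\|\Xi^\rfr_c(t)\|\le C\alpha,\qquad|\E m_c(t)-m_c^*(t)|\le C\alpha .
\]

(iii) Outside a set of patterns of exponentially small probability, (\ref{tv}) holds for $K\log N\le t\le e^{\kappa N}$. Statements (i) and (ii) also hold under $\pi_\cB$, with $\Xi(\infty)$ and $m^\infty$ in place of $\Xi(t)$ and $m^*(t)$.}

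\medskip
In (iii) the averages may be defined with any distribution on the exceptional patterns. Because $q^\rfr$ depends only on the patterns, (i) shows that $q^\rth$ and $q^\rfr$ are asymptotically independent.

By (ii), the Gaussian law of \cite{ccv}, centred at $m^*$, is valid for $p=o(\sqrt N)$. Centred at the true mean, it is valid for all $p=o(N)$. On a bounded time interval (A3) holds automatically, with $G_0$ depending on the interval. As the derivation for $t\le t_N$ uses (A3) only up to time $t$, statements (i) and (ii) also cover unstable trajectories at bounded times.

\section{Application to Associative Memories}

Take $\theta=0$, $k=1$ and $A=\diag(A_1,\dots,A_p)$ with $0<A_\mu\le1$, as in the first example of \cite{ccv}. Fix $A_1>1/\beta$, and start from a state that satisfies (A2) and has $m_1(0)$ bounded below by a positive constant. Then $m_1^*(t)$ tends to the positive root $\bar m$ of $\bar m=\tanh(\beta A_1\bar m)$. The matrix $L$ is diagonal, with limiting entries $1-\beta A_\mu(1-\bar m^2)$. Assumption (A3) holds when these entries are bounded below by a positive constant. For the Hopfield model, where all $A_\mu=1$, this is so at every $\beta>1$.

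At small positive load the retrieval overlap is therefore Gaussian during the transient and throughout an exponentially long plateau. On the plateau its thermal variance is self-averaging and equals
\[
\frac1N\left[\frac{1-\bar m^2}{1-\beta A_1(1-\bar m^2)}+O(\sqrt\alpha)\right].
\]
Here $\pi_\cB$ is the Gibbs measure restricted to the retrieval state. Some restriction on time is necessary. The full Gibbs measure is invariant under $\sigma\to-\sigma$, so at fixed $N$ the overlap eventually has a symmetric distribution.

\section{Application to Networks without Detailed Balance}

Take $\theta=0$, $\beta>1$, two orthogonal condensed patterns, and
\[
A_c=\begin{pmatrix}1&A_{12}\\0&1\end{pmatrix},\qquad\|A_u\|\le1 .
\]
The block $A_c$ is the non-symmetric example of \cite{ccv}. The block $A_u$ is otherwise arbitrary; a cyclic shift, for instance, stores a sequence of extensive length. Start as before, with $m_2(0)=0$.

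Then $m^*(t)\to(\bar m,0,\dots,0)$, where $\bar m=\tanh(\beta\bar m)$, and $L\to I-\beta(1-\bar m^2)A$. Since $\beta(1-\bar m^2)<1$, assumption (A3) holds for every fixed $A_{12}$. Solving $L_c\Xi+\Xi L_c^\top=2(1-\bar m^2)I$, we find in the stationary retrieval state
\[
\Xi_c^\rth=\Xi_0\begin{pmatrix}1+\frac12(\beta A_{12}\Xi_0)^2&\frac12\beta A_{12}\Xi_0\\[1mm]\frac12\beta A_{12}\Xi_0&1\end{pmatrix}+O(\sqrt\alpha),\qquad\Xi_0=\frac{1-\bar m^2}{1-\beta(1-\bar m^2)} .
\]
The leading term is the one calculated in \cite{ccv} for $p=2$. The correlations induced by asymmetry thus survive the storage of an extensive number of further patterns. The fluctuations remain asymptotically Gaussian, although we have no formula for the stationary distribution.

\section{Discussion}

The Gaussian description of finite size effects in separable networks needs neither a finite number of patterns nor a bounded time. Stability of the mean-field trajectory suffices at small positive load, up to exponentially long times and in the stationary state of the attractor. The Gaussian law itself is asymptotically exact at fixed $\alpha>0$. Only its mean and covariances are approximated, in part (ii) of the theorem, by their values at zero load.

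Several questions remain open. We have not identified the limits of $\Xi^\rth$ and $\Xi^\rfr$ as $N\to\infty$ at fixed $\alpha>0$, nor shown that they exist. The constant $\alpha_0$ is not explicit, and the proof does not approach the storage capacity. The exponent $1/4$ is probably not optimal. Self-interactions and zero temperature, both of which are considered in \cite{ccv}, are excluded here, and limit cycles are covered only at bounded times.

\end{document}
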